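\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{corint}[teo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{quo}[lem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\cp}{cp}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}


\begin{document}

\title[Prescribed outer automorphism groups]{Finite $p$-groups with prescribed center and outer automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite $p$-group whose center has rank at least $15$ (at least $25$ if $p=2$) is the outer automorphism group of a finite $p$-group. This is a converse, up to the bound on the rank, to the theorem of Gasch\"utz on outer automorphisms. The center of the realizing group can be prescribed at the same time.
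\end{abstract}

\maketitle

\section{Introduction}

By a theorem of W. Gasch\"utz \cite{Ga}, $p$ divides $|\Out(P)|$ for every finite $p$-group $P$ of order greater than $p$. P. Schmid \cite{Sc} showed that $\Out(P)$ has a non-trivial normal $p$-subgroup unless $P$ is elementary abelian or extraspecial, and M. Y. K{\i}zmaz \cite{Ki} has recently proved that a non-abelian $P$ has a non-inner automorphism of order $p$. What else can be said about $\Out(P)$? Since
$$\frac{|\Aut(P)|}{|P|}=\frac{|\Out(P)|}{|Z(P)|},$$
the divisibility conjecture \cite[Problem 12.77]{Ko} predicted that $|Z(P)|$ divides $|\Out(P)|$ whenever $P$ is non-abelian. J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain \cite{GJ} disproved it by producing quotients of a $p$-adic analytic group in which $|\Out(P)|$ stays bounded while $|Z(P)|$ grows. With the same method, Y. Gan, B. Omirov and J. Ruan \cite{GOR} obtained, for $p\ge7$, groups with $|\Aut(P)|=|P|$ and groups with $|\Aut(P)|<|P|^\epsilon$.

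The known realization theorems prescribe only a quotient of $\Out(P)$. H. Heineken and H. Liebeck \cite{HL} showed that, for odd $p$, every finite group is the quotient of some $\Aut(P)$ by the group of central automorphisms (see also \cite{We}). R. M. Bryant and L. G. Kov\'acs \cite{BK} showed that every linear group of degree at least two over $\F_p$ is the group induced by some $\Aut(P)$ on $P/\Phi(P)$. If $P$ is not required to have prime power order, then every finite group is an outer automorphism group, by a construction of Y. Cornulier (see \cite{Sa}).

Here we prescribe $\Out(P)$ itself, together with $Z(P)$. Throughout the paper, $A$ is a finite abelian $p$-group of rank $r$, where
$$r\ge 2\ \text{ if $p$ is odd,}\qquad r\ge3\ \text{ if $p=2$.}$$

\begin{teo}\label{main}
Let $S$ be a finite $p$-group whose center has rank at least $8r-1$ if $p$ is odd, and at least $9r-2$ if $p=2$. Then there are infinitely many finite $p$-groups $P$, each generated by nine elements, such that
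$$\Out(P)\cong S\quad\text{and}\quad Z(P)\cong A.$$
\end{teo}

Thus, apart from a condition on ranks, the two groups that the divisibility conjecture compares can be chosen independently of each other.

\begin{corint}\label{cor}
Let $p$ be a prime. Put $k=15$ if $p$ is odd and $k=25$ if $p=2$.
\begin{enumerate}
\item Every finite $p$-group whose center has rank at least $k$ is the outer automorphism group of a finite $p$-group. In particular, this holds for $S\times C_p^k$, where $S$ is any finite $p$-group.
\item For every $n\in\Z$ there are infinitely many finite $p$-groups $P$ such that $|\Aut(P)|=p^n|P|$.
\end{enumerate}
\end{corint}

By Gasch\"utz's theorem, the factor $C_p^k$ in the first part cannot be dropped altogether. The case $n=0$ of the second part answers a question of D. MacHale \cite[Problem 16.63]{Ko} for every odd prime; the proof in \cite{GOR} covers $p\ge7$. Our method also applies to groups that are not $p$-groups.

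\begin{teo}\label{general}
Let $G$ be a finite group and $W$ a faithful finite $\F_pG$-module. Put $k=5r-1$ if $p$ is odd and $k=6r-2$ if $p=2$. Then there are infinitely many finite $p$-groups $P$ such that
$$\Out(P)\cong (W^r\rtimes G)\times C_p^k\quad\text{and}\quad Z(P)\cong A.$$
\end{teo}

We do not use $p$-adic analytic groups. The group $P$ is a product $NL$ of two subgroups that intersect in $A$, and the proof has two steps.
\begin{enumerate}
\item The normal subgroup $N$ is built from many copies of one group $T$ of class three, with their centers identified. The copies are permuted transitively by $L$, and the commutators between them encode a graph. The group $T$ is chosen so that no automorphism of $N$ can mix different copies. Then the graph eliminates all unwanted automorphisms, except the central ones. Since $L$ is transitive and has few generators, these form an elementary abelian group of bounded rank.
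\item The remaining central automorphisms cannot be removed, so they have to be a part of $S$. We construct a $6$-generated group $L$ and an action of $S$ in which a given central subgroup of $S$ induces exactly these automorphisms, modulo the inner ones.
\end{enumerate}
Three of the ideas involved are borrowed. Encoding a graph in commutator relations goes back to \cite{HL}. The embedding in Lemma \ref{embed} adapts the wreath product argument of B. H. Neumann and H. Neumann \cite{NN}. Finally, as in \cite{GJ}, a center of large exponent produces few automorphisms because the abelianization has small exponent.

Section \ref{central} contains the first step, which is summarized in Proposition \ref{reduction}. In Section \ref{proof} we carry out the second step and deduce the results stated above. Section \ref{final} discusses what remains open.

\section{Central products and their automorphisms}\label{central}

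We put $\Omega=\Omega_1(A)$ and $[g,h]=g^{-1}h^{-1}gh$. Elementary abelian $p$-groups are regarded as vector spaces over $\F_p$ and are often written additively. If $A$ is central in a group $G$, we identify $f\in\Hom(G/A,A)$ with the automorphism $g\mapsto gf(gA)$. These are all the automorphisms of $G$ that are trivial on $A$ and on $G/A$.

\subsection{The building block}

\begin{lem}\label{block}
There is a finite $p$-group $T$ with $Z(T)=A$ for which $\bar T=T/A$, $Y=Z(\bar T)$ and $V=\bar T/Y$ have the following properties.
\begin{enumerate}
\item $\bar T$ is directly indecomposable, $Y=\bar T'=\Phi(\bar T)$ is elementary abelian, and the preimage of $Y$ in $T$ is abelian. We have $\dim V=2$ if $p$ is odd, $\dim V=3$ if $p=2$, and $\dim Y=\dim V-1$.
\item Commutation induces a bilinear map $\langle\ ,\ \rangle:Y\times V\to\Omega$ that embeds $Y$ in $\Hom(V,\Omega)$. If $\theta\in\GL(V)$ and $Y\circ\theta=Y$, then $\theta$ is a scalar.
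\item For $a,b\in\Hom(V,Y)$ put
$$\tau_{a,b}(v,v')=\langle a(v),v'\rangle-\langle b(v'),v\rangle .$$
Then $\tau_{a,b}=0$ only if $a=b=0$, and not every bilinear map $V\times V\to\Omega$ is of the form $\tau_{a,b}$.
\item An automorphism of $T$ that is trivial on $A$ and on $V$ induces an inner automorphism of $\bar T$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $p$ be odd. In the free nilpotent group of class three on $g_1,g_2$, put $y=[g_1,g_2]$ and $z_i=[y,g_i]$. We have $[g_1^p,g_2]=y^pz_1^{\binom p2}$, and there is a similar formula for $g_2^p$. Hence $g_1^p$ and $g_2^p$ are central modulo $\langle y^p,z_1^p,z_2^p\rangle$, and these five elements generate a normal subgroup of index $p^5$. Let $T_0$ be the quotient and $Z_0=\langle z_1,z_2\rangle\le T_0$.

Now let $p=2$. Take $B=\langle y_1\rangle\times\langle y_2\rangle\times\langle z_3\rangle\cong C_4\times C_4\times C_2$ and put $z_i=y_i^2$ for $i=1,2$. Let a four-group $\langle g_1,g_2\rangle$ act on $B$ so that $g_i$ inverts $y_i$, multiplies $y_{3-i}$ by $z_3$ and fixes $z_3$. In $B\rtimes\langle g_1,g_2\rangle$ the elements $g_1y_1$ and $g_2y_2$ are commuting involutions. So this group has an automorphism $g_0$ of order two that inverts $B$ and sends $g_i$ to $g_iy_i$. Put $T_0=(B\rtimes\langle g_1,g_2\rangle)\rtimes\langle g_0\rangle$ and $Z_0=\langle z_1,z_2,z_3\rangle$. For $i=1,2$ we have
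$$[g_1,g_2]=1,\quad [g_i,g_0]=y_i,\quad [y_i,g_0]=[y_i,g_i]=z_i,\quad [y_i,g_{3-i}]=z_3.$$

In both cases we identify $Z_0$ with a subgroup of $\Omega$ and let $T$ be the resulting central product of $T_0$ and $A$. The group $\bar T=T_0/Z_0$ has no abelian direct factor, as its center lies in its Frattini subgroup, and it is generated by at most three elements. So it is indecomposable. The rest of (1) follows from the relations.

Let $n=\dim Y$. Choose a linear map $\Omega\to\langle z_1,z_2\rangle$ that fixes $z_1$ and $z_2$ and, if $p=2$, sends $z_3$ to $z_1+z_2$. Composition with it maps $Y$ isomorphically onto the span of
$$\xi_jz_1+\xi_{j+1}z_2\qquad(0\le j<n),$$
where $\xi_0,\dots,\xi_n$ is the following basis of $V^*$: it is $g_1^*,g_2^*$ if $p$ is odd, and $g_1^*,\ g_0^*+g_1^*+g_2^*,\ g_2^*$ if $p=2$. In particular $Y$ embeds in $\Hom(V,\Omega)$, and so $Z(T)=A$.

Identify $\xi_j$ with the monomial $t^j$. The image of $Y$ becomes the space of all $fz_1+tfz_2$ with $\deg f<n$. If $Y\circ\theta=Y$, then the transpose $\theta^*$ satisfies $\theta^*(tf)=t\theta^*(f)$ for $\deg f<n$. Thus $\theta^*(t^j)=t^j\theta^*(1)$ for $j\le n$, and the case $j=n$ shows that $\theta^*(1)$ is constant. This proves (2).

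In the same way, bilinear forms on $V$ are polynomials in two variables $s$ and $t$. The two terms of $\tau_{a,b}$ become $F(s,t)(z_1+tz_2)$ and $G(s,t)(z_1+sz_2)$, where $F$ determines $a$ and $G$ determines $b$. If they are equal, then $F=G$ and $(s-t)F=0$, so $a=b=0$. The maps $\tau_{a,b}$ form a space of dimension $2n(n+1)<r(n+1)^2$. This proves (3).

An automorphism as in (4) acts on $\bar T$ as an element of $\Hom(V,Y)$. The inner automorphisms give $|V|$ such elements. For odd $p$ there are no others. Let $p=2$, and suppose that $g_1$ and $g_2$ are multiplied by $\kappa_1y_1+\kappa_2y_2$ and $\mu_1y_1+\mu_2y_2$ modulo $A$. The relation $[g_1,g_2]=1$ gives
$$\mu_1z_1+\kappa_2z_2+(\kappa_1+\mu_2)z_3=0.$$
This leaves two possibilities for the images of $g_1,g_2$ in $\bar T$, and there are four for the image of $g_0$. So there are at most $8=|V|$ in total.
\end{proof}

We fix $T$ and a bilinear map $\omega:V\times V\to\Omega$ that is not of the form $\tau_{a,b}$. Since $-\tau_{a,b}(v',v)=\tau_{b,a}(v,v')$, the map $(v,v')\mapsto-\omega(v',v)$ is not of this form either. We also put
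$$k_0=\dim\Hom(V,\Omega)/Y=\begin{cases}2r-1&\text{if $p$ is odd,}\\ 3r-2&\text{if $p=2$.}\end{cases}$$

\subsection{A rigid graph}

Let $\cp(K)=|K|^{-2}\sum_{u\in K}|C_K(u)|$ be the commuting probability of a finite group $K$. We recall that $\cp(K)$ is at most the commuting probability of any subgroup or quotient of $K$, that it is multiplicative on direct products, and that $\cp(K)\le5/8$ if $K$ is non-abelian.

\begin{lem}\label{graph}
Given $m$ and $d$, the following holds for all sufficiently large $\nu$. Let $K$ be a finite $d$-generated group, $H\le K$, and let $\Theta\le\Aut(K)$ centralize $H$. Assume that conjugation embeds $H$ in $\Theta$, that $|\Theta||H|\le m$, that $\cp(K)\le1/\nu$, and that $|K:C_K(\theta)|\ge\nu$ for all $1\ne\theta\in\Theta$. Then there is a non-empty $\Theta$-invariant subset $\Delta=H\Delta H$ of $K$ such that $\Delta\cap\Delta^{-1}=\emptyset$ and every automorphism of $K$ that preserves $\Delta\cup\Delta^{-1}$ belongs to $\Theta$.
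\end{lem}

\begin{proof}
We may assume that $\sqrt\nu\ge12m^2$. Note that $|K|\ge\nu$. Every non-trivial element of $H$ has more than $|H|$ conjugates, so $H$ contains no non-trivial normal subgroup of $K$.

The sets $[k]=\bigcup_{\theta\in\Theta}\theta(k)H$ partition $K$. They are $\Theta$-invariant unions of double cosets of $H$, they have at most $m$ elements, and $[k]^{-1}=[k^{-1}]$. We first show that, for every $\gamma\in\Aut(K)$,
\begin{equation}\label{inverse}
|\{k\in K:\gamma(k)\in[k^{-1}]\}|\le m|K|/\sqrt\nu .
\end{equation}
Fix $\theta\in\Theta$ and $h\in H$, and let $I=\{k:\gamma(k)=\theta(k^{-1})h\}$. If $k$ and $ku$ lie in $I$, then $\gamma(u)=h^{-1}\theta(ku^{-1}k^{-1})h$. Hence, for a given $u$, the element $k$ lies in one coset of $C_K(u)$. Thus $|I|^2\le\cp(K)|K|^2$, and (\ref{inverse}) follows.

Now let $\gamma\in\Aut(K)\setminus\Theta$. For $\theta\in\Theta$, the set $J_\theta=\{k:\gamma(k)\in\theta(k)H\}$ is a union of at most $|H|$ cosets of the subgroup $K_\theta=\{k:\gamma(k)=\theta(k)\}$. If $J_\theta=K$, then the normal subgroup $[K,\gamma\theta^{-1}]$ lies in $H$, and so $\gamma=\theta$. Therefore $J_\theta\ne K$, and consequently
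$$|K\setminus J_\theta|\ge|K|/(|H|+1)\ge|K|/2m .$$
For $\theta\ne\theta'$ the subgroup $K_\theta\cap K_{\theta'}$ is centralized by $\theta^{-1}\theta'$, so it has index at least $\nu$. Hence $|J_\theta|\le|H||K|/\sqrt\nu$ for all $\theta$, with at most one exception.

Call $k$ \emph{good} if $[k]\ne[k^{-1}]$ and $\gamma(k)\notin[k]\cup[k^{-1}]$. We combine the last two estimates with (\ref{inverse}), applied to $\gamma$ and to the identity. The number of good elements is at least
$$|K|\left(\frac1{2m}-\frac{3m}{\sqrt\nu}\right)\ge\frac{|K|}{4m}.$$
Choose good elements $k_1,\dots,k_t$ one at a time, so that the sets $[k_i]\cup[k_i^{-1}]$ are distinct and contain none of the elements $\gamma(k_j)$. Each choice excludes at most $6m$ elements, so we can reach $t\ge|K|/24m^2$.

We define $\Delta$ at random. From each pair of distinct classes $[k]$, $[k^{-1}]$ we select one, and we put it in $\Delta$ with probability $1/2$, independently for different pairs. Conditioning on all the choices other than those for $k_1,\dots,k_t$, we see that $\gamma$ preserves $\Delta\cup\Delta^{-1}$ with probability at most $2^{-t}$. By (\ref{inverse}) there are at least two pairs, so $\Delta$ is empty with probability at most $1/4$. Since $|\Aut(K)|\le|K|^d$, the probability that $\Delta$ fails to have the required properties is at most
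$$\tfrac14+|K|^d\,2^{-|K|/24m^2}.$$
This is less than $1$ if $\nu$ is large.
\end{proof}

\subsection{From an action to an outer automorphism group}

\begin{pro}\label{reduction}
Given a finite group $S$ and an integer $d$, the following holds for all sufficiently large $\nu$. Let $L$ be a finite $d$-generated $p$-group with $A\le Z(L)$, and put $K=L/A$. Let $S$ act on $L$, trivially on $A$, and let $H\le K$ be an elementary abelian subgroup of rank $k_0$ that is centralized by $S$. Assume the following.
\begin{enumerate}
\item[(a)] $C_S(K)$ acts faithfully on $L$ and induces the whole group $\Hom(K,A)$.
\item[(b)] There is a homomorphism $j:H\to S$ such that $j(h)$ acts on $L$ as conjugation by $h$, and $j(h)\notin C_S(K)$ for $h\ne1$.
\item[(c)] There is a subgroup $L_1\le L$ such that $A\le L_1'$ and $L_1/A$ acts freely on $K/H$.
\item[(d)] $\cp(K)\le1/\nu$, and $|K:C_K(s)|\ge\nu$ for all $s\in S\setminus C_S(K)$.
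\end{enumerate}
Then $L$ is contained in a finite $(d+3)$-generated $p$-group $P$ with $Z(P)=A$ and $\Out(P)\cong S$.
\end{pro}

The proof takes the rest of this section. We begin with the construction of $P$.

Put $X=K/H$. Let $\Delta$ be given by Lemma \ref{graph} for $\Theta=S/C_S(K)$. Draw an arc from $kH$ to $lH$ when $k^{-1}l\in\Delta$. This directed graph on $X$ is invariant under $K\rtimes S$. It has at least one arc, no loops and no pair of opposite arcs. For distinct $x,y\in X$ put
$$\omega_{xy}(v,v')=\begin{cases}\omega(v,v')&\text{if there is an arc from $x$ to $y$,}\\ -\omega(v',v)&\text{if there is an arc from $y$ to $x$,}\\ 0&\text{otherwise.}\end{cases}$$
Let $N$ be the group generated by copies $T_x$ $(x\in X)$ of $T$, amalgamated along $A$, subject to the relations
\begin{equation}\label{relations}
[t,t']=\omega_{xy}(v,v')\qquad(t\in T_x,\ t'\in T_y,\ x\ne y),
\end{equation}
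where $v,v'\in V$ are the images of $t,t'$. Then $A$ embeds in $N$ and $\bar N=N/A=\bar T^X$. Indeed, if we order $X$ and twist the multiplication of the central product of the $T_x$ by the bilinear cocycle $\sum_{x>y}\omega_{xy}(v_x,v'_y)$, we obtain a group of order $|A||\bar T|^{|X|}$ that satisfies (\ref{relations}).

The preimage $\hat Y$ of $Y^X=Z(\bar N)$ in $N$ is abelian. We regard $Y^X$ as a subgroup of
$$\Hom(\bar N,A)=\Hom(V,\Omega)^X\le\Aut(N).$$
It consists of the conjugations by the elements of $\hat Y$, and these are the only inner automorphisms of $N$ that are trivial on $\bar N$.

Choose an isomorphism $\varepsilon$ from $H$ onto a complement of $Y$ in $\Hom(V,\Omega)\le\Aut(T)$. For one representative $k$ of each coset $x\in X$, let $i_k:T\to T_x$ be the given isomorphism, and put $i_{kh}=i_k\circ\varepsilon(h)$ for $h\in H$. Since $S$ centralizes $H$ and $\varepsilon(H)$ is trivial on $V$, the rule
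$$(l,s):\ i_k(t)\mapsto i_{l\,s(k)}(t)\qquad(l,k\in K,\ s\in S,\ t\in T)$$
defines an action of $K\rtimes S$ on $N$. This action is trivial on $A$ and permutes the coordinates of $\bar N$.

Let $L$ act on $N$ through $K$, and let $P$ be the quotient of $N\rtimes L$ in which the two copies of $A$ are identified. Then
$$P=NL,\qquad N\cap L=A,\qquad P/A=\bar T^X\rtimes K,$$
and $P$ is generated by $L$ and at most three elements of one $T_x$. The actions of $S$ on $N$ and on $L$ define an action on $P$. In this action $C_S(K)$ is trivial on $N$. For $h\in H$, the element $j(h)$ sends $i_k(t)$ to $i_{hkh^{-1}}(t)$. Therefore
\begin{equation}\label{zeta}
j(h)\ \text{ acts on $P$ as }\ c_h\circ\zeta_h^{-1},
\end{equation}
where $c_h$ is conjugation by a lift of $h$ to $L$, and $\zeta_h$ is an automorphism that is trivial on $L$ and acts as $\varepsilon(h)$ on every $T_x$.

\begin{lem}\label{char}
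We have $C_P(N)=Z(P)=A$, and $N$ is characteristic in $P$.
\end{lem}

\begin{proof}
If $1\ne k\in K$ has a fixed point on $X$, then $k$ is conjugate to an element of $H$, and it has at most $|C_K(k)|\le|K|/\nu$ fixed points. So, for large $\nu$, a non-trivial element of $K$ fixes at most $|X|/20$ points. In particular $K$ is faithful on $X$, and $C_P(N)=Z(N)$. Now $Z(N)\le\hat Y$, and $Z(N)=A$ by Lemma \ref{block}(2). This proves the first assertion.

Let $\bar N_1$ be the image of $\bar N$ under an automorphism of $P$. It is normal in $P/A$. Suppose that there is $g\in\bar N_1\setminus\bar N$, and let $u\in Z(\bar N_1)\cap\bar N$. If $g$ moves $x\in X$ and $t\in\bar T_x$, then $u$ commutes with $t^{-1}t^g\in\bar N_1$, and so $u_x$ commutes with $t$. Hence $u_x\in Y$. Since $u$ commutes with $g$, it is determined by one coordinate in each cycle of $g$ on $X$. As $|\bar T|\le p^5$, we obtain
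$$|Y|^{|X|}=|Z(\bar N_1)|\le|K|\,|Z(\bar N_1)\cap\bar N|\le|K|\,|Y|^{|X|/2}\,p^{|X|/4}.$$
Thus $p^{|X|/4}\le|K|=|H||X|$. This is false for large $\nu$, because $|X|\ge\nu/|H|$. Therefore $\bar N_1=\bar N$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{onto}
The homomorphism $S\to\Out(P)$ is surjective.
\end{lem}

\begin{proof}
Let $\phi\in\Aut(P)$. We will reduce $\phi$ to the identity by composing it with inner automorphisms and with elements of $S$. By Lemma \ref{char}, $\phi$ acts on $A$, on $\bar N$ and on $K=P/N$. Let $\gamma$ be the automorphism induced on $K$.

By the Krull--Remak--Schmidt theorem \cite[3.3.8]{Ro}, any two decompositions of a finite group into indecomposable direct factors differ by a central automorphism and a permutation of the factors. Hence there is a permutation $\pi$ of $X$ such that $\phi(\bar T_x)\le\bar T_{\pi x}Y^X$ for all $x$. Taking derived subgroups, we get $\phi(Y_x)=Y_{\pi x}$. Moreover, there are $\theta_x\in\GL(V)$ and $a_{wx}\in\Hom(V,Y)$, for $w\ne\pi x$, with the following property. If $t\in T_x$ has image $v\in V$, then $\phi(t)=t_1u$, where $t_1\in T_{\pi x}$ has image $\theta_xv$, and $u\in\hat Y$ has coordinate $a_{wx}(v)$ at each $w\ne\pi x$. Applying $\phi$ to (\ref{relations}), we obtain
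\begin{equation}\label{key}
\phi(\omega_{xy}(v,v'))=\omega_{\pi x,\pi y}(\theta_xv,\theta_yv')+\langle a_{\pi y,x}(v),\theta_yv'\rangle-\langle a_{\pi x,y}(v'),\theta_xv\rangle .
\end{equation}

\emph{Step 1: we may assume that $\gamma$ and $\pi$ are trivial.}
If $\omega_{xy}=0$, then (\ref{key}) shows that $\omega_{\pi x,\pi y}$ is of the form $\tau_{a,b}$, and so it is zero by the choice of $\omega$. Thus $\pi$ is an automorphism of the underlying undirected graph. We also have $\pi(kx)=\gamma(k)\pi(x)$ for $k\in K$. After composing $\phi$ with an inner automorphism we may assume that $\pi$ fixes the point $H$, so that $\pi(kH)=\gamma(k)H$. Then $\gamma$ preserves $\Delta\cup\Delta^{-1}$. By Lemma \ref{graph}, $\gamma$ is induced by an element of $S$, and we compose $\phi$ with the inverse of this element.

\emph{Step 2: $\phi$ is trivial on $A$.}
The group $K_1=L_1/A$ acts freely on $X$. Hence all complements of $\bar T^X$ in $\bar T^X\rtimes K_1$ are conjugate under $\bar T^X$. Explicitly, a cocycle $c:K_1\to\bar T^X$ is the coboundary of the function $kx\mapsto c(k)(kx)$, where $x$ runs over representatives of the orbits. So, after composing $\phi$ with conjugation by an element of $N$, we have $\phi(L_1)=L_1$. Since $\gamma=1$, we get $\phi(l)\in lA$ for all $l\in L_1$. Therefore $\phi$ is trivial on $L_1'$, which contains $A$.

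\emph{Step 3: we may assume that $\phi$ is trivial on $\bar N$.}
For $\eta\in Y_x$ and $v\in V$ we now have $\langle\phi(\eta),\theta_xv\rangle=\langle\eta,v\rangle$. By Lemma \ref{block}(2), $\theta_x$ is a scalar. This scalar $\lambda$ does not depend on $x$, because $\phi$ commutes with the action of $K$ on $V^X$. Since $Y=\bar T'$, the automorphism $\phi$ acts on $Y_x$ as $\lambda^2$, and so $\lambda^3=1$. Applied to an arc, (\ref{key}) shows that $(1-\lambda^2)\omega$ is of the form $\tau_{a,b}$, and so $\lambda^2=1$. Hence $\lambda=1$.

Now (\ref{key}) says that $\tau_{a_{yx},a_{xy}}=0$ for all $x\ne y$. By Lemma \ref{block}(3), all the $a_{yx}$ vanish, which means that $\phi(T_x)=T_x$ for every $x$. By Lemma \ref{block}(4), $\phi$ induces an inner automorphism on each $\bar T_x$. We remove it by conjugating with an element of $N$.

\emph{Step 4: conclusion.}
The restriction of $\phi$ to $N$ is now an element $f\in\Hom(V,\Omega)^X$. Let $l\in L$ and write $\phi(l)=ul$ with $u\in N$. The elements $l$ and $\phi(l)$ act in the same way on $\bar N$, so $u\in\hat Y$. Since $\phi(l)$ acts on $N$ as $f\circ l\circ f^{-1}$, it follows that $f-l\cdot f\in Y^X$. Here $L$ acts on $\Hom(V,\Omega)^X$ by permuting the coordinates transitively. Hence, modulo $Y^X$, the function $f$ is constant, with value $\varepsilon(h)$ for some $h\in H$.

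We compose $\phi$ with $\zeta_h^{-1}$, which is allowed by (\ref{zeta}), and with conjugation by an element of $\hat Y$. This makes $\phi$ trivial on $N$. Then $l^{-1}\phi(l)\in C_P(N)=A$ for all $l\in L$. By (a), $\phi$ is induced by an element of $C_S(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
It remains to show that $S\to\Out(P)$ is injective. Suppose that $s\in S$ acts as conjugation by $g\in P$. As $s$ fixes the point $H\in X$, the image $h$ of $g$ in $K$ lies in $H$. Then $s$ and $j(h)$ act in the same way on $K$, so $s=e\,j(h)$ with $e\in C_S(K)$. Since $e$ is trivial on $N$, formula (\ref{zeta}) shows that $\zeta_h$ restricts to an inner automorphism of $N$. Hence $\varepsilon(h)\in Y$, and so $h=1$. Thus $s=e$ and $g\in C_P(N)=A$. Consequently $s$ is trivial on $L$, and $s=1$ by (a).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{proof}

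Both proofs start from the following embedding.

\begin{lem}\label{embed}
Let $R$ be a finite $p$-group and $\nu$ a positive integer. There is a finite $p$-group $D$ with $A\le Z(D)$ and $D/D'\cong C_p^3$, whose derived subgroup contains $R$ and a subgroup $L_1$, such that the following holds for $\bar D=D/A$.
\begin{enumerate}
\item $R\cap A=1$, every non-trivial element of $R$ has at least $\nu$ conjugates in $\bar D$, and $\cp(\bar D)\le1/\nu$.
\item $A\le L_1'$, and no non-trivial element of $L_1/A$ is conjugate in $\bar D$ to an element of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $R$ in a unitriangular group $\UT_n(\F_p)$ with $n\ge3$, and put $U_1=\UT_{2n}(\F_p)$. Using the rows and columns with even index, we see that $U_1'$ contains $\UT_n(\F_p)$. So $U_1'$ is non-abelian and contains $R$.

For a cyclic factor $\Lambda=\Z/p^e$ of $A$, let $C=\langle c_1,c_2,c_3,c_4\rangle\cong C_p^4$. Let $I$ be the augmentation ideal of $\Lambda C$, with the scalar product for which $C$ is an orthonormal basis of $\Lambda C$. Make $I\times I\times\Lambda$ into a group by
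$$(u,v,a)(u',v',a')=(u+u',v+v',a+a'+u\cdot v'),$$
and form its semidirect product with $C$, which acts by multiplication on both copies of $I$. In this product $\Lambda$ is central, and the derived subgroup contains both copies of $I^2$. Since $(c_1-1)(c_2-1)$ and $(c_3-1)(c_4-1)$ have scalar product $1$, the second derived subgroup contains $\Lambda$. The abelianization is elementary abelian, because $I/I^2\cong C$. Let $U_2$ be the direct product of these groups over the factors of a cyclic decomposition of $A$, and put $U=U_1\times U_2$. Then $U/U'$ is elementary abelian and $A\le U_2''\cap Z(U)$.

Let $t_1,\dots,t_b$ be a minimal generating set of $U$. Let $\zeta$ be a primitive $p$th root of unity and put $Q=(\Z[\zeta]/p^m)\rtimes\langle\zeta\rangle$, with $m$ large. Then $Q/Q'\cong C_p^2$, and $Q$ has an element $q$ of order greater than $2^{b+1}$. Put $q_i=q^{2^i}$ for $1\le i\le b$. Let $f\in U^Q$ take the value $t_i$ at $q_i$ and the value $1$ elsewhere. In the wreath product $U\wr Q$, identify all the coordinate copies of $A$ with one another, and let $D$ be the image of $\langle f,Q\rangle$ in this quotient.

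The translate $f_i=q_i^{-1}\cdot f$ takes the value $t_i$ at the identity of $Q$. For $i\ne j$, the equation $2^k-2^i=2^l-2^j$ forces $k=i$ and $l=j$. So the supports of $f_i$ and $f_j$ meet only at the identity, and $[f_i,f_j]$ is the element $[t_i,t_j]$ of that coordinate. Conjugating by the $f_k$ and by $Q$, we conclude that $D'$ contains every coordinate copy of $U'$. In particular $A\le D'$ and $f^p\in D'$. Multiplying all the coordinates gives a homomorphism $D\to U/U'$ that is trivial on $Q$ and non-trivial on $f$. Hence $D/D'\cong C_p^3$.

We place $R\le U_1'$ and $L_1=U_2'$ in the coordinate of the identity. We have $\bar D\le(U_1\times U_2/A)\wr Q$. The normal subgroup $U_1^Q$ of this wreath product contains $R$ and meets $L_1/A$ trivially, which gives (2). A non-trivial element of $R$ has $|Q|$ conjugates under $Q$. Finally, $\bar D$ contains $(U_1')^Q$, so $\cp(\bar D)\le(5/8)^{|Q|}$. Thus (1) holds if $m$ is large.
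\end{proof}

For Theorem \ref{main} we need an action of $S$ in which a central subgroup of $S$ induces all of $\Hom(K,A)$. This is easy to arrange for those generators of $L$ that generate an abelian normal subgroup. We therefore use two groups of this kind, in which the roles of the generators are exchanged, and take a subdirect product.

\begin{pro}\label{action}
Let $S$ be a finite $p$-group whose center has rank at least $6r+k_0$. For every $\nu$ there is a $6$-generated group $L$, with an action of $S$, that satisfies the hypotheses of Proposition \ref{reduction}.
\end{pro}

\begin{proof}
Choose an elementary abelian subgroup $E_0\times E_1\times\dots\times E_6$ of $Z(S)$ such that $E_0$ has rank $k_0$ and $E_1,\dots,E_6$ have rank $r$. Fix isomorphisms $E_i\cong\Omega$ for $i\ge1$. For $0\le i\le 6$ put $S_i=S/\prod_{l\ne i}E_l$. We regard $E_i$ as a central subgroup of $S_i$ and write $s_i$ for the image of $s\in S$ in $S_i$. Apply Lemma \ref{embed} to $R=S_0\times\dots\times S_6$. We view $R$ as a subgroup both of $D'$ and of $\bar D'$.

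For a subgroup $G\le\bar D$, let $I(G)$ be the augmentation ideal of $\F_pG$. For $1\le i\le6$ define the left $\bar D$-module
$$M_i=\F_p\bar D\big/I(\bar D)I(E_i).$$
Let $v_i\in M_i$ be the image of $1$, and let $\psi_i:M_i\to\F_p$ be the augmentation. Since $\F_p\bar D$ is a free right $\F_pE_i$-module,
$$\F_p\bar D\,I(E_i)\big/I(\bar D)I(E_i)\cong I(E_i)/I(E_i)^2\cong E_i .$$
So $e\mapsto e-1$ embeds $E_i$ in the fixed points of $\bar D$ on $M_i$. As $S_i$ centralizes $E_i$, it acts on $M_i$ by right multiplication and fixes this copy of $E_i$ pointwise. Moreover,
\begin{equation}\label{right}
ue=u+\psi_i(u)(e-1)\qquad(u\in M_i,\ e\in E_i).
\end{equation}

Let $D^*$ be a second copy of $D$, and put
$$\Gamma_1=(M_1\oplus M_2\oplus M_3)\rtimes D,\qquad\Gamma_2=(M_4\oplus M_5\oplus M_6)\rtimes D^*.$$
Let $\Gamma$ be the quotient of $\Gamma_1\times\Gamma_2$ obtained by identifying the two central copies of $A$, and each central subgroup $E_i\le M_i$ with $\Omega\le A$. Each $\psi_i$ extends to a homomorphism $\Gamma\to\F_p$ that is trivial on $D$, on $D^*$ and on the other modules. For $s\in S$, let $\alpha_s$ be the automorphism of $\Gamma$ that is trivial on $D$ and $D^*$ and acts on $M_i$ by $u\mapsto us_i^{-1}$. This defines an action $\alpha$ of $S$, in which $E_0$ acts trivially. By (\ref{right}),
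\begin{equation}\label{centralaction}
\alpha_e(g)=g\,e^{-\psi_i(g)}\qquad(g\in\Gamma,\ e\in E_i,\ i\ge1),
\end{equation}
where on the right $e$ is regarded as an element of $\Omega$.

Let $d_1,d_2,d_3$ generate $D$, and let $d_1^*,d_2^*,d_3^*$ generate $D^*$. Put
$$x_i=v_id_i^*,\qquad x_{i+3}=v_{i+3}d_i\qquad(i=1,2,3),\qquad L=\langle x_1,\dots,x_6\rangle\le\Gamma .$$
The elements $v_4,v_5,v_6$ commute with one another and with $D$. So the derived subgroup of $\langle x_4,x_5,x_6\rangle$ is $D'$. Thus $D'\le L'$, and in the same way $(D^*)'\le L'$. In particular $A\le L'$ and $x_i^p\in L'$ for all $i$. Since $\psi_i(x_l)=\delta_{il}$, we have $L/L'\cong C_p^6$, and the $\psi_i$ form a basis of $\Hom(L,\F_p)$.

We claim that $L$ is $\alpha$-invariant. Modulo $\Gamma_2$, the elements $x_1,\dots,x_6$ generate $\Gamma_1$, and $\Gamma_2$ centralizes $\Gamma_1$. Hence $L$ contains the normal closure of $D'$ in $\Gamma_1$. For $i\le3$ this normal closure contains $[M_i,D']$, which is the image in $M_i$ of $I(\bar D')\F_p\bar D=\F_p\bar D\,I(\bar D')$. Since $S_i\le\bar D'$, it contains $us_i^{-1}-u$ for all $u\in M_i$ and $s\in S$. The same argument applies to $i\ge4$. So $S$ acts trivially on $\Gamma$ modulo a normal subgroup that is contained in $L$, and the claim follows.

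Now let $s\in S$ act on $L$ by
$$g\mapsto s_0\,\alpha_s(g)\,s_0^{-1}.$$
This is an action, because $S_0\le D'\le L$ and $\alpha$ fixes $S_0$ pointwise. It is trivial on $A$. Let $H$ be the image of $E_0\le S_0$ in $K=L/A$, and let $j:H\to E_0\le S$ be the obvious isomorphism. Then $S$ centralizes $H$, and $j(h)$ acts on $L$ as conjugation by $h$. By (\ref{centralaction}), the group $E_1\times\dots\times E_6$ acts faithfully on $L$ as $\Hom(K,\Omega)=\Hom(K,A)$.

The projection $\Gamma\to\bar D$, which is trivial on $\Gamma_2$ and on the $M_i$, maps $K$ onto $\bar D$ and is injective on $H$ and on $L_1/A$. An element $s\in S$ acts on this quotient as conjugation by $s_0$. If $s\notin E_1\times\dots\times E_6$, then $s_0\ne1$, and so $|K:C_K(s)|\ge\nu$ by Lemma \ref{embed}(1). We may assume that $\nu>1$. Then $C_S(K)=E_1\times\dots\times E_6$, which gives (a) and (b). Since $\cp(K)\le\cp(\bar D)$, condition (d) holds. Condition (c) follows from Lemma \ref{embed}(2).
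\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $6r+k_0$ equals $8r-1$ if $p$ is odd and $9r-2$ if $p=2$. For every large $\nu$, Propositions \ref{action} and \ref{reduction} give a $9$-generated finite $p$-group $P$ with $\Out(P)\cong S$ and $Z(P)\cong A$. Since $|P|\ge|K|\ge\nu$, there are infinitely many such groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first part, take $r=2$ if $p$ is odd and $r=3$ if $p=2$. For the second, choose $m\ge\max(25,n+3)$ and apply Theorem \ref{main} with $S=C_p^m$ and $A=C_p\times C_p\times C_{p^{m-n-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{embed} to $R=H=C_p^{k_0}$, and put
$$L=(W^*\otimes\F_p\bar D)\rtimes D,$$
where $D$ acts on the second tensor factor. Let $G$ act on the first tensor factor and trivially on $D$. Then $L/L'\cong W^*\times C_p^3$, so $\Hom(K,A)\cong W^r\oplus\F_p^{3r}$ as a $G$-module. The group
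$$S=(\Hom(K,A)\rtimes G)\times H\cong(W^r\rtimes G)\times C_p^{3r+k_0}$$
acts on $L$, with $H$ acting by conjugation. Neither $S$ nor the number of generators of $L$ depends on $\nu$, and $3r+k_0=k$.

Let $s\in S$ have components $g\in G$ and $h\in H$. If $h\ne1$, then $|K:C_K(s)|\ge\nu$, as we see in the quotient $\bar D$. If $h=1$ and $g\ne1$, the same bound holds, since the fixed space of $g$ in $W^*\otimes\F_p\bar D$ has codimension at least $|\bar D|\ge\nu$. Hence $C_S(K)=\Hom(K,A)$. Conditions (a)--(d) now follow from Lemma \ref{embed}, and we conclude by Proposition \ref{reduction}.
\end{proof}

\section{Final remarks}\label{final}

Most finite groups satisfy the hypothesis of Corollary \ref{cor}(1) for $p=2$. To see this, consider a group $G$ of order $2^n$ and class two whose center has rank less than $25$. Write $G/Z(G)$ as a product of cyclic groups of orders $2^{a_i}$, and lift their generators to elements $g_i$. Then $G$ is determined by the types of $Z(G)$ and $G/Z(G)$, the powers $g_i^{2^{a_i}}$ and the commutators $[g_i,g_j]$. There are at most $2^{25a_i}$ choices for $[g_i,g_j]$, so there are only $2^{O(n^2)}$ such groups. On the other hand, G. Higman \cite{Hi} constructed at least $2^{2n^2(n-6)/27}$ groups of order $2^n$. In a recent preprint, N. Su and B. Xia \cite{SX} show that almost all finite groups are $2$-groups of class two. Combined with their result, Corollary \ref{cor} implies that almost all finite groups are outer automorphism groups of finite $2$-groups.

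Theorem \ref{main} is not a complete classification, and we do not claim that its constants are optimal. Our construction needs a non-cyclic center, both in $P$ and in $S$. Also, our groups are very large compared with their centers, so they do not improve the bounds for $|\Aut(P)|$ as a power of $|P|$ obtained in \cite{GJ,GOR}. Among $p$-groups, what remains open is the case of a center of small rank, and we do not know the answer even for the smallest one.

\begin{quo}
Is every non-trivial finite $p$-group the outer automorphism group of a finite $p$-group? In particular, if $p$ is odd, is there a finite $p$-group $P$ with $|\Out(P)|=p$?
\end{quo}

\end{document}
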